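\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{longtable}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\di}{div}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ob}{\overline{\mathrm{O}}}
\newcommand{\Co}{\mathrm{Co}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\dg}[1]{\langle #1\rangle}
\newcommand{\KT}{K3$^{[2]}$}

\title{Very symmetric hyper-K\"ahler fourfolds and the Golay code}
\author{Claude}
\date{Autonomous unpublished manuscript}

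\begin{document}
\maketitle

\begin{abstract}
H\"ohn and Mason found the 15 maximal finite groups of symplectic automorphisms of hyper-K\"ahler fourfolds of type \KT{}. Wawak classified their finite nonsymplectic extensions by a computer search through the gluings of lattices of ranks 3 and 20. We deduce the second classification from the first by hand. One statement replaces the search: for 14 of the groups every isometry of the discriminant form of the coinvariant lattice lifts to that lattice, and for $S_6$ the isometries that lift form a Sylow 2-subgroup. The extensions are then read off from the rotations of the invariant lattice that fix one vector modulo~2.
\end{abstract}

\section*{Introduction}

By a \emph{hyper-K\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic 2-forms are the multiples of one symplectic form $\sigma_X$. The automorphisms that fix $\sigma_X$ are called \emph{symplectic}. We consider only fourfolds \emph{of type \KT{}}, the deformations of Hilbert squares of K3 surfaces. The action of a finite group $G\subset\Aut(X)$ on $\sigma_X$ gives an exact sequence
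\[
1\to \Gt\to G\to \mu_m\to 1,
\]
in which $\Gt$ is the symplectic part of $G$.

For K3 surfaces the maximal groups $\Gt$ were found by Mukai \cite{Mu}. Their extensions were studied in \cite{Ko99,BS} and classified by Brandhorst and Hashimoto \cite{BH}. In type \KT{} there are 15 maximal groups $\Gt$, by the work of H\"ohn and Mason \cite{HM}. Wawak \cite{W} calls $X$ \emph{very symmetric} when $\Gt$ is one of them and $m>1$. His main result, \cite[Table~1]{W}, lists the possible values of $m$ together with the invariant polarization, the transcendental lattice and the invariant lattice of $\Gt$. The group $3^4{:}A_6$ was treated independently in \cite{CDQ}. The proof in \cite{W} is a MAGMA computation. It finds the isometry groups of 15 lattices of rank 20, runs through all their gluings with the invariant lattices, and tests each candidate isometry against each gluing.

The goal of this paper is to prove the same classification (Theorem~\ref{main}) without that computation. Like \cite{W}, we take the computer-assisted classification of symplectic actions in \cite{HM} as given. Everything after it is done by hand, and no result of \cite{W} is used. We recover all 72 rows of Wawak's table. We also obtain the full group of polarized automorphisms in each case, which corrects a remark in \cite{W} (see Remark~\ref{comparison}).

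The plan is that of \cite{BH}: if the isometries of the discriminant form of the coinvariant lattice lift, then only the invariant lattice, of rank 3, has to be examined. For K3 surfaces the lifting is due to Hashimoto \cite[Theorem~5.1]{Ha}. The idea of changing a gluing and recognizing the resulting Niemeier lattice is also found in \cite{Ha}, where it relies on lists made with GAP. The use of an invariant Weyl chamber goes back to Kond\=o \cite{Ko98}. For the lattices that concern us, the index of the group of isometries that lift is among the data computed with MAGMA in \cite[Table~1]{HM16}; we do not use that table. Our contribution is a short direct proof of the lifting statement (Proposition~\ref{key}). One argument covers the 13 subgroups of $M_{23}$ and shows why $S_6$ is an exception. A count covers the other two groups.

Section~\ref{prelim} states the results that we quote. Section~\ref{lifting} proves the lifting statement, and Section~\ref{finding} derives the classification. Appendix~\ref{groups} records the orbits of the 13 subgroups of $M_{23}$.

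\section{Preliminaries}\label{prelim}

\subsection{Lattice theory}

For a nondegenerate even lattice $A$ we write $D_A=A^\vee/A$ for the discriminant group and $q\colon D_A\to\Q/2\Z$ for its quadratic form. An isometry $f\in\Or(A)$ induces $\bar f\in\Or(D_A)$, and $\Ob(A)$ is the group of all such $\bar f$. The lattice $A(k)$ is $A$ with the form multiplied by $k$. The \emph{divisibility} of $x\in A$ is the positive generator $\di(x)$ of $x\cdot A$, and a \emph{root} is a vector of square 2. We write $\dg{a,b,\dots}$ for a diagonal lattice and $[a,b,c]$ for the lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The basis in which a lattice is given is $e_1,e_2,\dots$. We need the following standard facts.

\begin{enumerate}
\item[(L1)] \cite[\S\S1.4--1.6]{Nik}. Let $\gamma\colon D_A\to D_B$ be an \emph{anti-embedding}, that is, an injective homomorphism with $q\circ\gamma=-q$. Then
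\[
A\oplus_\gamma B=\{(a,b)\in A^\vee\oplus B^\vee:\gamma[a]=[b]\}
\]
is an even lattice with discriminant form $\gamma(D_A)^\perp\subset D_B$. These are exactly the even overlattices of $A\oplus B$ of index $|D_A|$ in which $A$ and $B$ are primitive. They include every even unimodular overlattice in which $A$ and $B$ are primitive. A pair $(g,f)\in\Or(A)\times\Or(B)$ maps $A\oplus_\gamma B$ onto $A\oplus_{\gamma'}B$ if and only if $\bar f\gamma=\gamma'\bar g$.

\item[(L2)] \cite[Corollary~1.13.3]{Nik}. An even lattice of signature $(3,20)$ whose discriminant group has order 2, with $q=\frac32$ on the generator, is isometric to $E_8(-1)^{2}\oplus U^{3}\oplus\dg{-2}$.

\item[(L3)] \cite[Theorem~1.9.1]{Nik}. An even lattice of rank 2 over the 2-adic integers $\Z_2$, whose discriminant group is a sum of two cyclic groups of order at least 4, is determined by its discriminant form.

\item[(L4)] \cite[105:1]{OM}. A positive definite lattice is the orthogonal sum of a unique set of indecomposable sublattices.

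\item[(L5)] (Reduction of binary forms.) Let $0<2b\le a\le c$. Then $[a,b,c]$ is indecomposable. Its isometry group is $\{\pm1\}$ if $2b<a<c$, and is dihedral of order 12 in the \emph{hexagonal} case $2b=a=c$. Otherwise it has order 4. It is then generated by the reflections in $e_1$ and $e_1-2e_2$ if $2b=a$, and by those in $e_1\pm e_2$ if $a=c$.

\item[(L6)] \cite[Chapters 16 and 18]{CS}. If a positive definite even unimodular lattice of rank 24 has a root, then its root system has rank 24 and all components have the same Coxeter number. The root system determines the lattice.
\end{enumerate}

\subsection{The Golay code and the Leech lattice}\label{golay}

Let $\mathcal C$ be the Golay code, viewed as a set of subsets of a set $\Omega$ of 24 points. Its words have 0, 8, 12, 16 or 24 points. Those with 8 and 12 points are \emph{octads} and \emph{dodecads}. Its automorphism group $M_{24}$ has the following properties \cite[Chapter~10]{CS}.

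\begin{enumerate}
\item[(M1)] It is 5-transitive on $\Omega$, and transitive on octads and on dodecads.
\item[(M2)] The stabilizer $M_{12}$ of a dodecad is 5-transitive on it. The subgroup $M_{11}$ fixing a point of the dodecad is transitive on the complement.
\item[(M3)] The stabilizer $2^4{:}A_8$ of an octad acts on the complement as the full affine group of $\F_2^4$, which is 3-transitive. It acts on the octad as $A_8$, with the translations as kernel. The subgroup $2^4{:}A_7$ fixing a point of the octad is 2-transitive on the complement.
\end{enumerate}

Take pairwise orthogonal vectors $r_p$ of square 2, for $p\in\Omega$. The even unimodular lattice with root system $\mathsf A_1^{24}$ is
\[
\Gamma=\Big\{\tfrac12\textstyle\sum x_pr_p:\ x_p\in\Z,\ \{p:x_p\text{ is odd}\}\in\mathcal C\Big\}.
\]
The Leech lattice $\Lambda$, which has no roots, lies in the same vector space, and $M_{24}\subset\Co=\Or(\Lambda)$. The vectors of $\Lambda$ orthogonal to a given $r_p$ are the vectors of $\Gamma$ with $x_p=0$ and with the sum of all coordinates divisible by 4. So a subgroup of the point stabilizer $M_{23}$ has the same \emph{coinvariant lattice} (the orthogonal complement of the invariant lattice) in $\Lambda$ and in $\Gamma$.

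Two of the 15 groups do not lie in $M_{23}$. They come from the $\mathcal S$-lattices of Curtis \cite{Cu}, and we quote their description from \cite[Theorem~3.2 and its proof, and Table~1]{HM}.

\begin{enumerate}
\item[(C1)] For $3^4{:}A_6$, the stabilizer in $\Co$ of the invariant lattice induces on it a group of order 144.
\item[(C2)] There is a sublattice $S\cong E_6^\vee(3)$ of $\Lambda$ on which its stabilizer induces $\{\pm1\}\times W(\mathsf E_6)$. The invariant lattice of $3^{1+4}{:}2.2^2$ is the sublattice of $S$ fixed by two commuting reflections of $W(\mathsf E_6)$. These generate its pointwise stabilizer in $\{\pm1\}\times W(\mathsf E_6)$.
\item[(C3)] The sublattice fixed by a nontrivial element of $\Co$ has rank at most 16.
\end{enumerate}

\subsection{Hyper-K\"ahler fourfolds and their lattices}

From now on $X$ is of type \KT{}. With the Beauville--Bogomolov form, $H^2(X,\Z)$ is the lattice in (L2). Let $T_X$ be the transcendental lattice, and let $\Aut(X,h)$ be the group of automorphisms fixing an ample class $h$.

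\begin{theorem}[{\cite[Theorem~1.3 and \S9]{Mar}, \cite[Proposition~4.1]{D}}]\label{torelli}
The action on cohomology identifies $\Aut(X,h)$ with the group of isometries of $H^2(X,\Z)$ that fix $h$ and the line $\C\sigma_X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~6.1 and its proof]{DM}}]\label{period}
Let $L$ be the lattice in \textup{(L2)}, and let $h\in L$ be primitive with $h^2>0$. Let $\sigma\in h^\perp\otimes\C$ satisfy $\sigma^2=0$ and $\sigma\cdot\bar\sigma>0$. Suppose that no vector of $L$ orthogonal to $h$ and $\sigma$ has square $-2$, or square $-10$ and divisibility $2$. Then there are a fourfold $X$ and an identification $H^2(X,\Z)=L$ for which $h$ is ample and $\C\sigma_X=\C\sigma$.
\end{theorem}

\begin{theorem}[{H\"ohn--Mason \cite[Theorems A and 2.2, \S\S5--8, Tables 9 and 12]{HM}}]\label{HMthm}
Let one of the 15 maximal groups $\Gt$ act faithfully and symplectically on $X$. Let $N$ and $M$ be its invariant and coinvariant lattices in $H^2(X,\Z)$.
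\begin{enumerate}
\item The lattice $M(-1)$, with the action of $\Gt$, is the coinvariant lattice of a copy of $\Gt$ in $\Co$, and it depends only on the group. For 13 groups one may take a copy in $M_{23}$ with four orbits on $\Omega$. The other two groups are those in \textup{(C1)} and \textup{(C2)}.
\item The lattices $N$ that occur are those in the second column of Table~\ref{result}. They are positive definite of rank 3, and $\det N=2\det M$.
\end{enumerate}
\end{theorem}

Four of the lattices $N$ are indecomposable:
\[
N_1=\left(\begin{smallmatrix}6&2&2\\2&8&-3\\2&-3&8\end{smallmatrix}\right),\quad
N_2=\left(\begin{smallmatrix}4&2&1\\2&6&3\\1&3&12\end{smallmatrix}\right),\quad
N_3=\left(\begin{smallmatrix}6&3&1\\3&6&1\\1&1&8\end{smallmatrix}\right),\quad
N_4=\left(\begin{smallmatrix}6&2&2\\2&6&-2\\2&-2&14\end{smallmatrix}\right).
\]
Since $\Lambda$ is unimodular, (L1) shows that $\Gt$ acts trivially on $D_M$. Hence $\Gt$ acts on every lattice obtained by gluing $M$ or $M(-1)$ to another lattice, trivially on the latter.

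\section{Lifting isometries}\label{lifting}

Fix $\Gt$, $M$ and $N$ as in Theorem~\ref{HMthm}. Call a class $v\in N/2N$ \emph{admissible} if
\begin{equation}\label{cong}
v\cdot N\subset2\Z,\qquad v^2\equiv6\pmod 8,
\end{equation}
and the subgroup $[v/2]^\perp\subset D_N$ is anti-isometric to $D_M$.

\begin{lemma}\label{glue}
In Theorem~\ref{HMthm} we have $H^2(X,\Z)=M\oplus_\gamma N$ for an admissible class $v$ and an anti-isometry $\gamma\colon D_M\to[v/2]^\perp$. Conversely, for all such $v$ and $\gamma$ the lattice $L=M\oplus_\gamma N$ is the one in \textup{(L2)}. A primitive vector of $N$ has divisibility $2$ in $L$ if it lies in the class $v$. All other primitive vectors of $N$, and all those of $M$, have divisibility $1$.
\end{lemma}

\begin{proof}
The index of $M\oplus N$ in $H^2(X,\Z)$ is $(\frac12\det M\det N)^{1/2}=\det M$, so (L1) provides $\gamma$. The group $\gamma(D_M)^\perp$ is generated by an element $[v/2]$ of order 2 with $q[v/2]=\frac32$, which gives \eqref{cong}. The converse follows from (L1) and (L2). The image of $L^\vee\cap N^\vee$ in $D_N$ is $\gamma(D_M)^\perp=\{0,[v/2]\}$, and $L$ projects onto $M^\vee$. This gives the divisibilities.
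\end{proof}

The next statement replaces the computer search.

\begin{proposition}\label{key}
If $\Gt\ne S_6$, then $\Ob(M)=\Or(D_M)$. If $\Gt=S_6$, then $\Ob(M)$ is a Sylow 2-subgroup of $\Or(D_M)$.
\end{proposition}

\subsection{The thirteen subgroups of \texorpdfstring{$M_{23}$}{M23}}

Here $M(-1)$ is the orthogonal complement in $\Gamma$ of the invariant lattice $K=\Gamma^{\Gt}$. We shall change the gluing of $M(-1)$ and $K$, and show that the result is $\Gamma$ again.

Let $\Omega_1,\dots,\Omega_4$ be the orbits of $\Gt$. Put $n_i=|\Omega_i|$ and $a_i=\sum_{p\in\Omega_i}r_p$, so that the $a_i$ are orthogonal and $a_i^2=2n_i$. A \emph{block} is a minimal nonempty set $I$ of indices such that $\bigcup_{i\in I}\Omega_i\in\mathcal C$; we put $n_I=\sum_{i\in I}n_i$. The lengths and the blocks are listed in Table~\ref{orbits}. There are one or two blocks, and they partition the indices. Therefore
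\[
K=\bigoplus_I K_I,\qquad K_I=\Big\{\tfrac12\textstyle\sum_{i\in I}x_ia_i:\ \text{the integers $x_i$ have the same parity}\Big\}.
\]
The roots of $K$ are the $\pm a_i$ with $n_i=1$, and there is at least one such $i$.

\begin{lemma}\label{transitive}
Suppose that a subgroup of $M_{24}$ has four orbits $\Omega'_i$, with the same lengths and the same blocks as the $\Omega_i$. Then some element of $M_{24}$ maps $\Omega_i$ to $\Omega_i'$ for all $i$.
\end{lemma}

\begin{proof}
For $(1,1,1,21)$ use (M1). In the other cases (M1) lets us assume that the two partitions refine the same pair of complementary words. For dodecads we conclude by (M2). For an octad we use (M3). If the octad is not an orbit, match its parts by $A_8$. Its complement is then an orbit, or splits as $1+15$ and is matched by a translation, or splits as $2+14$ and is matched by $2^4{:}A_7$. The cases $(8\mid1,1,14)$ and $(8\mid1,3,12)$ follow from the 3-transitivity of the affine group. Indeed, in the last case the orbit of length 3 determines the fixed point, which must be the fourth point of the affine plane that it spans.
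\end{proof}

\begin{lemma}\label{frame}
Let $s\in\Or(K)$ fix every root of $K$. Then $s$ preserves each $K_I$, and $s(a_i)=\pm a_i$ for $i\in I$, unless $\Gt=S_6$ and $K_I$ is its hexagonal summand $[4,2,4]$.
\end{lemma}

\begin{proof}
The vectors $\frac12\sum_{i\in I}\pm a_i$ generate $K_I$. They are the shortest vectors outside the sublattice $\bigoplus_{i\in I}\Z a_i$ of index 2, so each of them lies in one summand of any orthogonal decomposition of $K_I$. Two of them that differ in the $i$-th sign only have product $\frac12n_I-n_i$, which vanishes for at most one $i\in I$. As opposite vectors also lie in the same summand, they all do. Thus $K_I$ is indecomposable, and $s$ permutes the $K_I$ by (L4). There are at most two of them and $s$ fixes a root, so $s$ preserves each.

If $K_I$ has a root, the orthogonal complement of its roots is $\bigoplus_{n_i>1}\Z a_i$, with $i\in I$. These $n_i$ are distinct, so $s(a_i)=\pm a_i$ by (L4). If $K_I$ has no root, then it has rank 1, or the block has lengths $(3,5)$, $(2,14)$ or $(2,6)$. These give $[4,1,4]$, $[4,2,8]$ and $[4,2,4]$. By (L5), the first two have no isometries besides the four sign changes.
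\end{proof}

\begin{lemma}\label{roots}
Let $\Gamma'$ be any even unimodular gluing of $M(-1)$ and $K$. Then $\Gamma'$ has root system $\mathsf A_1^{24}$, and $\Gt$ permutes a set of simple roots of $\Gamma'$ with four orbits.
\end{lemma}

\begin{proof}
Since $K$ has a root $r$, (L6) applies. Since $M(-1)$ has no roots, a general vector of $K\otimes\R$ is orthogonal to no root of $\Gamma'$. It defines a $\Gt$-invariant set $\Delta$ of simple roots. This is a basis of $\Gamma'\otimes\Q$, so the number of orbits on it is the rank of $K$, namely 4.

Let $R$ be the component that contains $r$; it is $\Gt$-invariant. The automorphism group of a connected simply laced Dynkin diagram has one orbit on the nodes for $\mathsf A_1$ and $\mathsf A_2$, and two for $\mathsf A_3$, $\mathsf A_4$ and $\mathsf D_4$. It has at least three otherwise, and at least twelve in rank 24. So $R$ is not the only component. If one component is $\mathsf A_1$, $\mathsf A_2$ or $\mathsf A_3$, then all are of that type, by (L6). It follows that either $R$ is $\mathsf A_1$ or $\mathsf A_2$, or $R$ is $\mathsf A_3$, $\mathsf A_4$ or $\mathsf D_4$ and $\Delta$ has two orbits inside $R$ and two outside. We exclude every case but $\mathsf A_1$.

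If $R$ is $\mathsf A_2$ with trivial action, or $\mathsf D_4$, then $K$ contains two roots with product $\pm1$. (For $\mathsf D_4$ take the central simple root and the highest root.) But $K$ has no such pair.

If $R$ is $\mathsf A_2$ with nontrivial action, or $\mathsf A_4$, then the orbits on $\Delta\cap R$ have length 2. As $r$ is an integral combination of their sums, $r\cdot K\subset2\Z$. But $r\cdot\frac12(a_1+\dots+a_4)=\pm1$.

If $R$ is $\mathsf A_3$, then the root system is $\mathsf A_3^8$ and the orbits have lengths $1,2,7,14$. Their sums span a sublattice $\dg{2,2,14,14}$ of $K$, so $784/\det K$ is the square of an integer. In Table~\ref{orbits} this leaves only $\det K=196$, and that $K$ has just one pair of roots.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $\Gt\subset M_{23}$]
Write $\Gamma=M(-1)\oplus_\beta K$. Given $\varphi\in\Or(D_M)$, put $\Gamma'=M(-1)\oplus_{\beta\varphi}K$. By Lemma~\ref{roots} and (L6), $\Gamma'$ is a second copy of $\Gamma$, on which $\Gt$ acts as a subgroup of $M_{24}$ with four orbits. Let $b_1,\dots,b_4\in K$ be the sums of the simple roots in these orbits.

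The roots of $K$ are those $\pm b_j$ that have square 2. The product of the reflections in the roots of the $j$-th orbit preserves $K$, and it acts there as the reflection in $b_j$. When $b_j^2>2$ this reflection fixes all roots of $K$, so Lemma~\ref{frame} applies to it. Hence, after renumbering,
\[
\Q b_j=\Q\,t(a_j)\qquad(j=1,\dots,4),
\]
where $t=1$ if $\Gt\ne S_6$. For $S_6$ we have $t\in\{1,\rho,\rho^2\}$, where $\rho\in\Or(K)$ is a rotation of order 3 of the hexagonal summand and fixes the other summand. This is because the $(-1)$-eigenlines of the six reflections of a hexagonal lattice form three orthogonal pairs, which $\rho$ permutes cyclically.

The orthogonal projection of $K$ to $\Q a_j$ is generated by $\frac12a_j$, and the same holds for $b_j$. So $b_j=\pm t(a_j)$. Changing the signs of all roots in some orbits, we may assume that $b_j=t(a_j)$. The $j$-th orbit then has length $\frac12b_j^2=n_j$. A union of orbits is a word of the code exactly when half the sum of the corresponding $b_j$ lies in $K$, so the blocks agree as well. Lemma~\ref{transitive} now gives an isometry $\Gamma\to\Gamma'$ with $a_j\mapsto b_j$. It has the form $(g,t)$ with $g\in\Or(M)$, and (L1) says that
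\[
\varphi=(\beta^{-1}\bar t\beta)\,\bar g^{-1}.
\]
This finishes the proof for $\Gt\neq S_6$.

For $S_6$ it shows that the three powers of $\tau=\beta^{-1}\bar\rho\beta$ represent all cosets of $\Ob(M)$. If $\tau$ were in $\Ob(M)$, then $\rho$ would extend to $\Gamma$. It would then permute the projections $\pm a_i/n_i$ of the roots of $\Gamma$, which it does not. So $\Ob(M)$ has index 3. Finally $K=[4,2,4]\oplus[2,1,8]$, so $D_M\cong(\Z/2)^2\oplus(\Z/3)^2\oplus\Z/5$. Thus $|\Or(D_M)|$ divides $6\cdot8\cdot2=2^5\cdot3$, and $\Ob(M)$ is a Sylow 2-subgroup.
\end{proof}

\subsection{The two remaining groups}

\begin{proof}[End of the proof of Proposition~\ref{key}]
Put $K=\Lambda^{\Gt}$, and let $H\subset\Or(K)$ consist of the isometries that extend to $\Lambda$. By (L1), the action on $D_K$ gives a homomorphism $H\to\Ob(M)$. An element of its kernel extends to $\Lambda$ by the identity on $M(-1)$, which has rank 20, so it is trivial by (C3). It is therefore enough to check that $|H|\ge|\Or(D_M)|$. We read $D_M$ off from $N$ by Lemma~\ref{glue}.

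For $3^4{:}A_6$ we have $|H|=144$ by (C1), and $N=[6,3,6]\oplus\dg6$. So $D_M$ is the orthogonal sum of a cyclic group of order 9, with generator $x$, and a plane $V$ over $\F_3$. An isometry sends $x$ to $kx+y$ with $k\in(\Z/9)^\times$ and $y\in V$, and $y$ determines $k$ up to sign. Hence $|\Or(D_M)|\le18\,|\Or(V)|\le18\cdot8=144$.

For $3^{1+4}{:}2.2^2$ we use (C2). There are $36\cdot15/2=270$ pairs of commuting reflections in $W(\mathsf E_6)$, so $|H|\ge2\cdot51840/(270\cdot4)=96$. Here $N=\dg{6,6,6}$, and \eqref{cong} makes $v$ a basis vector. So $D_M\cong(\Z/2)^2\oplus(\Z/3)^3$, and $q$ is not constant on the three elements of order 2. Hence $|\Or(D_M)|\le2\,|\Or_3(\F_3)|=96$.
\end{proof}

\section{Finding the automorphisms}\label{finding}

\subsection{The construction}

Let $v$ be admissible and let $h\in N$ be primitive. Let $C(v,h)$ be the cyclic group of all rotations $f\in\SO(N)$ that satisfy
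\[
f(h)=h,\qquad f(v)\equiv v\pmod{2N},\qquad\text{and, if $\Gt=S_6$,}\quad f^2=1.
\]

\begin{proposition}\label{construction}
Let $G\subset\Aut(X)$ be a finite group that properly contains $\Gt$, where $\Gt$ acts symplectically with invariant lattice $N$ and admissible class $v$. Then $G$ fixes a unique primitive ample class $h$, and
\[
T_X=h^\perp\cap N,\qquad \Aut(X,h)/\Gt\cong C(v,h).
\]
Conversely, every pair $(v,h)$ with $C(v,h)\ne1$ arises in this way.
\end{proposition}

\begin{proof}
By maximality, $\Gt$ is the whole symplectic part of $G$. Averaging gives a $G$-invariant K\"ahler class $\kappa$, and $\kappa,\sigma_X,\bar\sigma_X$ is a basis of $N\otimes\C$. A generator of $G/\Gt$ multiplies these vectors by $1,\zeta,\bar\zeta$ with $\zeta\neq1$. So the line $\R\kappa$ is rational. This gives $h$, its uniqueness, and the formula for $T_X$.

An isometry of $H^2(X,\Z)=M\oplus_\gamma N$ fixes $h$ and $\C\sigma_X$ exactly when it preserves $N$ and acts on it as a rotation about $h$. By Theorem~\ref{torelli} and (L1),
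\begin{equation}\label{aut}
\Aut(X,h)=\{(g,f)\in\Or(M)\times\SO(N):\ f(h)=h,\ \bar f\gamma=\gamma\bar g\}.
\end{equation}
This group is finite, so its symplectic part, given by $f=1$, is $\Gt$ by maximality. A rotation $f$ about $h$ occurs in \eqref{aut} if and only if $f(v)\equiv v$ and
\begin{equation}\label{lift}
\gamma^{-1}\bar f\gamma\in\Ob(M).
\end{equation}
For $\Gt\ne S_6$, condition \eqref{lift} always holds by Proposition~\ref{key}. For $S_6$ we have $N=[4,2,4]\oplus\dg{30}$, and $v=e_3$ by \eqref{cong}. A rotation with $f^2\ne1$ permutes cyclically the three elements of order 2 in $[v/2]^\perp$. It violates \eqref{lift}, since $\Ob(M)$ is a 2-group. So $\Aut(X,h)/\Gt$ is a nontrivial subgroup of $C(v,h)$, which has order at most 2, and the two are equal.

Conversely, suppose that $C(v,h)\ne1$ and let $f$ generate it. We can choose an anti-isometry $\gamma\colon D_M\to[v/2]^\perp$ that satisfies \eqref{lift}. For $\Gt\neq S_6$ any $\gamma$ will do. For $S_6$ we have $f^2=1$, so Sylow's theorem lets us achieve \eqref{lift} by composing $\gamma$ with an element of $\Or(D_M)$. Put $L=M\oplus_\gamma N$, and take a nonzero isotropic vector $\sigma\in(h^\perp\cap N)\otimes\C$. The vectors of $L$ orthogonal to $h$ and $\sigma$ form $M$. This lattice has no vector of square $-2$, and by Lemma~\ref{glue} it has no primitive vector of divisibility 2. Theorem~\ref{period} yields $X$. By Theorem~\ref{torelli}, the group $\Gt$ acts symplectically on $X$ and an extension of $f$ to $L$ is a nonsymplectic automorphism. We take $G=\Aut(X,h)$.
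\end{proof}

\subsection{The list}

It remains to find the pairs $(v,h)$. This concerns lattices of rank at most 4.

\begin{lemma}\label{rotations}
The nontrivial rotations of $N$ are as follows.
\begin{enumerate}
\item If $N$ is diagonal, they are signed permutations of the basis.
\item If $N=[a,b,c]\oplus\dg k$, they are the rotations of $[a,b,c]$, with axis $e_3$, and the half-turns about the vectors that define reflections of $[a,b,c]$.
\item For $N_1$, they are two rotations of order 3 about $e_1$ and three conjugate half-turns, one of them about $e_2-e_3$.
\item For $N_2$ there is only the half-turn about $2e_3-e_2$, and for $N_3$ only the half-turn about $e_1-e_2$.
\item For $N_4$ there are three half-turns. The one about $e_1+e_2$ fixes the class of $e_3$ modulo $2N$. The other two exchange it with the class of $e_1+e_2+e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts 1 and 2 follow from (L4) and (L5). In the basis $e_2$, $e_3$, $e_1-e_2-e_3$ the form of $N_1$ is $2\sum x_i^2+3\sum_{i<j}(x_i-x_j)^2$. Its vectors of square 8 are these three and their negatives, so $\Or(N_1)=\{\pm1\}\times S_3$. This gives part~3.

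In $N_2$, $N_3$ and $N_4$, a vector outside $P=\Z e_1+\Z e_2$ has square at least $\det N/\det P>6$, while $e_1^2,e_2^2\le6$. So every isometry preserves $P$, and up to sign it is trivial on $P^\perp$. An isometry of $P$ extends in this way exactly when it fixes, modulo $P$, the projection $w$ of $e_3$ to $P\otimes\Q$. In the three cases $w$ is $\frac12e_2$, $\frac19(e_1+e_2)$ and $\frac12(e_1-e_2)$. By (L5), its stabilizer is respectively $\{\pm1\}$, the group generated by $e_1\leftrightarrow e_2$, and all of $\Or(P)$, of order 4. Parts 4 and 5 follow.
\end{proof}

\begin{lemma}\label{classes}
Up to $\Or(N)$, the admissible classes are those in the third column of Table~\ref{result}.
\end{lemma}

\begin{proof}
Every $N$ has an admissible class, by Theorem~\ref{HMthm} and Lemma~\ref{glue}. So we are done whenever necessary conditions leave a single orbit of classes. Note that $D_K$ and $D_M$ have the same quadratic form.

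\emph{(a) The five groups with $16\mid\det K$ in Table~\ref{orbits}.} There is a block $I$ of three indices, with $n_I=8$ or $16$, and $K_I$ has a root. This root and $\frac12\sum_{i\in I}a_i$ span $[2,1,n_I/2]$, whose determinant is $n_I-1\equiv-1\pmod8$. By this and \eqref{cong}, over $\Z_2$ we have splittings
\[
K=[2,1,n_I/2]\oplus K',\qquad N=\dg{v^2}\oplus N'.
\]
Both summands of $K$ given by the blocks have determinant divisible by 4, so $D_{K'}$ is a sum of two cyclic groups of order at least 4. If $v$ is admissible, (L3) gives $N'\cong K'(-1)$. Comparing determinants and using $\det N=2\det K$, we get $v^2\equiv14\pmod{16}$. In each $N\ne N_4$ just one vector with coordinates in $\{0,1\}$ satisfies this. In $N_4$ there are two, $e_3$ and $e_1+e_2+e_3$, and they are equivalent by Lemma~\ref{rotations}.

\emph{(b) The group $2\times L_2(7)$.} Here $K=[2,1,4]\oplus[4,2,8]$, so $q$ takes integer values on the 2-part of $D_M$. The 2-part of $D_N$ is $(\Z/2)^3$, and $q$ modulo $\Z$ is a nonzero linear form on it. Thus $[v/2]$ is the nonzero element orthogonal to its kernel.

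\emph{(c) The lattice $\dg{2,4,30}$.} The solutions of \eqref{cong} are $e_3$ and $e_1+e_2$. The 2-parts of the corresponding groups $[v/2]^\perp$ have the orthogonal bases
\[
\tfrac12e_1,\ \tfrac14e_2\qquad\text{and}\qquad\tfrac12(e_2+e_3),\ \tfrac14(2e_1+e_2+2e_3).
\]
On each basis $q$ takes the values $\frac12,\frac14$. So the two groups are isometric, and both classes are admissible.

\emph{(d) All other cases.} Condition \eqref{cong} has a unique solution, with three exceptions. In $\dg{6,6,6}$ the solutions are the three basis vectors. In $[4,2,6]\oplus\dg{12}$ and $[4,2,10]\oplus\dg{12}$ there are two solutions, which the reflection in $e_1$ exchanges.
\end{proof}

\begin{theorem}[{cf.\ \cite[Table~1]{W}}]\label{main}
Let $X$ be a hyper-K\"ahler fourfold of type \KT{}. Let $G\subset\Aut(X)$ be a finite group that contains one of the 15 maximal groups $\Gt$, acting symplectically, with index $m>1$. Then $G$ fixes a unique primitive ample class $h$. The data $\Gt$, $N$, $v$, $h$, $\di(h)$, $T_X$ and $m_0=[\Aut(X,h):\Gt]$ are, up to isometry, those of a row of Table~\ref{result}, and $m$ divides $m_0$.

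Conversely, every row occurs, with every divisor $m>1$ of $m_0$. In the rows marked \textup{f}, the fourfold $X$ is not birational to the Hilbert square of a K3 surface.
\end{theorem}

\begin{proof}
For each $N$ and each class $v$ from Lemma~\ref{classes}, take the rotations in Lemma~\ref{rotations} that fix $v$, keeping only half-turns for $S_6$. Table~\ref{result} lists their axes $h$, up to the stabilizer of $v$ in $\Or(N)$, together with $h^\perp\cap N$ and $m_0=|C(v,h)|$. By Lemma~\ref{glue}, $\di(h)=2$ exactly when $h\equiv v$. The groups between $\Gt$ and $\Aut(X,h)$ correspond, through \eqref{aut}, to the subgroups of the cyclic group $C(v,h)$. So Proposition~\ref{construction} gives all but the last assertion.

A row is marked f when $T_X$ meets the class $v$, that is, when $T_X$ contains a primitive vector of divisibility 2. If $X$ is birational to the Hilbert square of a K3 surface $Y$, then $T_X$ lies in a copy of the unimodular lattice $H^2(Y,\Z)$ inside $H^2(X,\Z)$, and it has no such vector.
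\end{proof}

In the table a vector is written as the string of its coordinates, with a bar for a minus sign; thus $1\bar20=e_1-2e_2$. A dash in the column K3 makes no assertion, as in \cite{W}. The last column gives the corresponding rows of \cite[Table~1]{W}, where $2^4{:}A_6$ is printed as $\Z_2:A_6$.

{\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|c|c|c|c|c|c|c|c|c|c|}
\caption{The very symmetric fourfolds}\label{result}\\
\hline
$\Gt$ & $N$ & $v$ & $h$ & $h^2$ & div & $T_X$ & $m_0$ & K3 & rows\\
\hline\hline
\endfirsthead
\hline
$\Gt$ & $N$ & $v$ & $h$ & $h^2$ & div & $T_X$ & $m_0$ & K3 & rows\\
\hline\hline
\endhead
$L_2(11)$ & $[2,1,6]\oplus\dg{22}$ & $001$ & $100$ & 2 & 1 & $\dg{22,22}$ & 2 & f & 1\\
 & & & $1\bar20$ & 22 & 1 & $\dg{2,22}$ & 2 & f & 55\\
 & & & $001$ & 22 & 2 & $[2,1,6]$ & 2 & -- & 57\\
\cline{2-10}
 & $N_1$ & $100$ & $100$ & 6 & 2 & $[22,11,22]$ & 3 & -- & 29\\
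 & & & $01\bar1$ & 22 & 1 & $[6,2,8]$ & 2 & f & 56\\
\hline
$L_3(4)$ & $[10,4,10]\oplus\dg{2}$ & $111$ & $1\bar10$ & 12 & 1 & $\dg{2,28}$ & 2 & f & 43\\
 & & & $110$ & 28 & 1 & $\dg{2,12}$ & 2 & f & 60\\
 & & & $001$ & 2 & 1 & $[10,4,10]$ & 2 & -- & 2\\
\cline{2-10}
 & $[4,2,4]\oplus\dg{14}$ & $001$ & $100$ & 4 & 1 & $\dg{12,14}$ & 2 & f & 11\\
 & & & $1\bar20$ & 12 & 1 & $\dg{4,14}$ & 2 & f & 44\\
 & & & $001$ & 14 & 2 & $[4,2,4]$ & 6 & -- & 50, 51\\
\hline
$A_7$ & $[2,1,2]\oplus\dg{70}$ & $001$ & $100$ & 2 & 1 & $\dg{6,70}$ & 2 & f & 3\\
 & & & $1\bar20$ & 6 & 1 & $\dg{2,70}$ & 2 & f & 22\\
 & & & $001$ & 70 & 2 & $[2,1,2]$ & 6 & -- & 71, 72\\
\cline{2-10}
 & $[2,1,18]\oplus\dg{6}$ & $001$ & $100$ & 2 & 1 & $\dg{6,70}$ & 2 & f & 4\\
 & & & $1\bar20$ & 70 & 1 & $\dg{2,6}$ & 2 & f & 70\\
 & & & $001$ & 6 & 2 & $[2,1,18]$ & 2 & -- & 30\\
\cline{2-10}
 & $N_2$ & $110$ & $0\bar12$ & 42 & 1 & $[4,2,6]$ & 2 & f & 69\\
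\cline{2-10}
 & $N_3$ & $111$ & $1\bar10$ & 6 & 1 & $[8,2,18]$ & 2 & f & 23\\
\hline
$2^3{:}L_2(7)$ & $[6,2,10]\oplus\dg{4}$ & $011$ & $001$ & 4 & 1 & $[6,2,10]$ & 2 & -- & 12\\
\hline
$2\times L_2(7)$ & $\dg{2,14,14}$ & $111$ & $100$ & 2 & 1 & $\dg{14,14}$ & 4 & -- & 5, 6\\
 & & & $010$ & 14 & 1 & $\dg{2,14}$ & 2 & -- & 49\\
 & & & $011$ & 28 & 1 & $\dg{2,28}$ & 2 & f & 61\\
\cline{2-10}
 & $[4,2,8]\oplus\dg{14}$ & $001$ & $100$ & 4 & 1 & $\dg{14,28}$ & 2 & f & 13\\
 & & & $1\bar20$ & 28 & 1 & $\dg{4,14}$ & 2 & f & 62\\
 & & & $001$ & 14 & 2 & $[4,2,8]$ & 2 & -- & 52\\
\hline
$2^4{:}A_6$ & $\dg{2,4,24}$ & $111$ & $100$ & 2 & 1 & $\dg{4,24}$ & 2 & -- & 7\\
 & & & $010$ & 4 & 1 & $\dg{2,24}$ & 2 & -- & 14\\
 & & & $001$ & 24 & 1 & $\dg{2,4}$ & 2 & -- & 58\\
\cline{2-10}
 & $\dg{4,6,8}$ & $011$ & $100$ & 4 & 1 & $\dg{6,8}$ & 2 & f & 15\\
 & & & $010$ & 6 & 1 & $\dg{4,8}$ & 2 & -- & 24\\
 & & & $001$ & 8 & 1 & $\dg{4,6}$ & 2 & -- & 38\\
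\hline
$2^4{:}S_5$ & $\dg{2,4,40}$ & $111$ & $100$ & 2 & 1 & $\dg{4,40}$ & 2 & -- & 8\\
 & & & $010$ & 4 & 1 & $\dg{2,40}$ & 2 & -- & 16\\
 & & & $001$ & 40 & 1 & $\dg{2,4}$ & 2 & -- & 68\\
\cline{2-10}
 & $\dg{4,8,10}$ & $101$ & $100$ & 4 & 1 & $\dg{8,10}$ & 2 & -- & 17\\
 & & & $010$ & 8 & 1 & $\dg{4,10}$ & 2 & f & 39\\
 & & & $001$ & 10 & 1 & $\dg{4,8}$ & 2 & -- & 40\\
\hline
$S_6$ & $[4,2,4]\oplus\dg{30}$ & $001$ & $100$ & 4 & 1 & $\dg{12,30}$ & 2 & f & 18\\
 & & & $1\bar20$ & 12 & 1 & $\dg{4,30}$ & 2 & f & 45\\
 & & & $001$ & 30 & 2 & $[4,2,4]$ & 2 & -- & 65\\
\hline
$M_{10}$ & $\dg{2,4,30}$ & $001$ & $100$ & 2 & 1 & $\dg{4,30}$ & 2 & f & 10\\
 & & & $010$ & 4 & 1 & $\dg{2,30}$ & 2 & f & 20\\
 & & & $001$ & 30 & 2 & $\dg{2,4}$ & 2 & -- & 66\\
\cline{3-10}
 & & $110$ & $100$ & 2 & 1 & $\dg{4,30}$ & 2 & -- & 9\\
 & & & $010$ & 4 & 1 & $\dg{2,30}$ & 2 & -- & 19\\
 & & & $001$ & 30 & 1 & $\dg{2,4}$ & 2 & f & 63\\
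\cline{2-10}
 & $[4,2,6]\oplus\dg{12}$ & $010$ & $001$ & 12 & 1 & $[4,2,6]$ & 2 & f & 46\\
\hline
$(3\times A_5){:}2$ & $[4,1,4]\oplus\dg{30}$ & $001$ & $1\bar10$ & 6 & 1 & $\dg{10,30}$ & 2 & f & 25\\
 & & & $110$ & 10 & 1 & $\dg{6,30}$ & 2 & f & 41\\
 & & & $001$ & 30 & 2 & $[4,1,4]$ & 2 & -- & 67\\
\cline{2-10}
 & $[10,5,10]\oplus\dg{6}$ & $001$ & $100$ & 10 & 1 & $\dg{6,30}$ & 2 & f & 42\\
 & & & $1\bar20$ & 30 & 1 & $\dg{6,10}$ & 2 & f & 64\\
 & & & $001$ & 6 & 2 & $[10,5,10]$ & 6 & -- & 31, 32\\
\hline
$Q(3^2{:}2)$ & $N_4$ & $001$ & $110$ & 16 & 1 & $[8,4,14]$ & 2 & f & 53\\
\hline
$2^4{:}(S_3\times S_3)$ & $\dg{4,6,24}$ & $011$ & $100$ & 4 & 1 & $\dg{6,24}$ & 2 & f & 21\\
 & & & $010$ & 6 & 1 & $\dg{4,24}$ & 2 & -- & 26\\
 & & & $001$ & 24 & 1 & $\dg{4,6}$ & 2 & -- & 59\\
\hline
$3^2{:}QD_{16}$ & $[4,2,10]\oplus\dg{12}$ & $011$ & $001$ & 12 & 1 & $[4,2,10]$ & 2 & -- & 47\\
\hline
$3^{1+4}{:}2.2^2$ & $\dg{6,6,6}$ & $001$ & $100$ & 6 & 1 & $\dg{6,6}$ & 2 & f & 27\\
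 & & & $110$ & 12 & 1 & $\dg{6,12}$ & 2 & f & 48\\
 & & & $001$ & 6 & 2 & $\dg{6,6}$ & 4 & -- & 33, 34\\
\hline
$3^4{:}A_6$ & $[6,3,6]\oplus\dg{6}$ & $001$ & $100$ & 6 & 1 & $\dg{6,18}$ & 2 & f & 28\\
 & & & $1\bar20$ & 18 & 1 & $\dg{6,6}$ & 2 & f & 54\\
 & & & $001$ & 6 & 2 & $[6,3,6]$ & 6 & -- & 35, 36, 37\\
\hline
\end{longtable}
}

\begin{remark}\label{comparison}
The 65 rows of Table~\ref{result} give 75 cases once $m$ is chosen, and 72 of these are the rows of \cite[Table~1]{W}. The other three have $m=3$. They are subgroups of index 2 of the groups in Wawak's rows 32, 50 and 71. A remark in \cite{W} asserts that each of the 72 rows is realized with $G=\Aut(X,h)$. By Theorem~\ref{main} this is true for 65 of them. It fails for rows 5, 31, 33, 35, 36, 51 and 72, where $m<m_0$ and the action always extends.
\end{remark}

\appendix

\section{The maximal groups in \texorpdfstring{$M_{23}$}{M23}}\label{groups}

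The 13 groups are stabilizers in the permutation groups of Section~\ref{golay}. The group $L_3(4)$ is the stabilizer of three points of $\Omega$. The groups $L_2(11)$, $M_{10}$ and $3^2{:}QD_{16}=M_9{:}2$ have index 12, 11 and 55 in $M_{11}$. The groups $2^4{:}A_6$, $2^4{:}S_5$, $Q(3^2{:}2)=2^4{:}((A_4\times3){:}2)$ and $2\times L_2(7)$ have index 7, 21, 35 and 120 in $2^4{:}A_7$. The last five groups of Table~\ref{orbits} have index 8, 28, 56, 15 and 35 in the group $A_8$ that fixes an octad and a point outside it.

In the table a vertical bar separates two complementary words of $\mathcal C$. Any other proper nonempty union of orbits either has a size that does not occur in $\mathcal C$, or differs from one of these words in at most four points. It is therefore not a word, and the bar separates the blocks. The determinants follow from $\det K_I=2^{|I|-2}\prod_{i\in I}n_i$.

{\small
\begin{longtable}{|c|c|c|}
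\caption{Orbits on $\Omega$ and determinants}\label{orbits}\\
\hline
$\Gt$ & orbit lengths & $\det K=\det M$\\
\hline\hline
$L_3(4)$ & $1,1,1,21$ & 84\\
\hline
$L_2(11)$ & $1,11\mid1,11$ & 121\\
$M_{10}$ & $1,1,10\mid12$ & 120\\
$3^2{:}QD_{16}$ & $1,2,9\mid12$ & 216\\
\hline
$2^4{:}A_6$ & $1,1,6\mid16$ & 96\\
$2^4{:}S_5$ & $1,2,5\mid16$ & 160\\
$Q(3^2{:}2)$ & $1,3,4\mid16$ & 192\\
$2\times L_2(7)$ & $1,7\mid2,14$ & 196\\
\hline
$A_7$ & $1,7\mid1,15$ & 105\\
$S_6$ & $2,6\mid1,15$ & 180\\
$(3\times A_5){:}2$ & $3,5\mid1,15$ & 225\\
$2^3{:}L_2(7)$ & $8\mid1,1,14$ & 112\\
$2^4{:}(S_3\times S_3)$ & $8\mid1,3,12$ & 288\\
\hline
\end{longtable}
}

\end{document}
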